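# The height of the Gross–Schoen cycle, computed on one model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. Zhang's formula for the height of the Gross–Schoen cycle, over number fields and over function fields of any characteristic. After a ramified quadratic base change, the nodes of each bad fibre come in pairs, and a sign cancellation makes an explicit extension of the cycle numerically trivial on all fibres. The height is then the cube of one ordinary arithmetic divisor, which we evaluate by a finite summation by parts.

## 1. The theorem

Let $k$ be a number field with $S=\operatorname{Spec}\mathcal O_k$, or the function field of a smooth projective curve $S$. In the second case, ignore all metrics and put $\log N(v)=\deg v$. At real and complex places, $\log N(v)$ is $1$ and $2$ respectively.

Let $X/k$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ with semistable reduction. Let $\mathcal X/S$ be its minimal regular model and $\omega$ the relative dualising sheaf. Let $e$ be a $\mathbb Q$-divisor of degree one on $X$. For $\emptyset\ne I\subset\{1,2,3\}$, let $\Delta_I$ be the product of the small diagonal of $X^I$ with $e$ in each remaining factor. The Gross–Schoen cycle is
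$$\Delta_e=\sum_{I\neq\emptyset}(-1)^{3-|I|}\Delta_I .$$

**The height.** On a regular projective model of $X^3$, call $Z\in\widehat{\mathrm{CH}}{}^2_{\mathbb Q}$ *fibrewise trivial* if it has zero curvature and degree zero on every surface in a closed fibre. If such a $Z$ extends $\Delta_e$, then by definition [GrS]
$$\langle\Delta_e,\Delta_e\rangle=Z\cdot Z'$$
for any arithmetic extension $Z'$ of $\Delta_e$. It is a standard consequence of the projection formula that this number is independent of the choices, including the model, and is multiplied by $[k':k]$ under a finite extension $k'/k$.

**Finite places.** Let $\Gamma_v$ be the dual graph of the geometric fibre at $v$. Its vertices are the components $A$, of geometric genus $g_A$. Its edges are the nodes $p$; they have length one, and there are $\delta_v$ of them. For an oriented edge put
$$\partial p=p^+-p^-,\qquad \bar p=\tfrac12(p^++p^-).$$
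These are divisors on $\Gamma_v$. Functions are evaluated on divisors by linearity in each variable. We write $e$ also for its specialisation to $\Gamma_v$, and put
$$K=\sum_A(\omega\cdot A)A,\qquad \mathcal E(h_1,h_2)=\int_{\Gamma_v} h_1'h_2'\,dx,\qquad \mathcal E(h)=\mathcal E(h,h).$$

Let $\mu$ be the admissible measure, $G=G_v$ its symmetric Green function, and $\gamma(x)=G(x,x)$. Their defining properties [Z1, §3] are
$$\mathcal E(G(x,\cdot),h)=h(x)-\int h\,d\mu,\qquad \int G(x,\cdot)\,d\mu=0,\qquad \gamma+G(K,\cdot)\text{ is constant}.\tag{1}$$
The measure is given explicitly by [Z1, Lemma 3.7]:
$$g\mu=\sum_Ag_A\delta_A+\sum_p\bigl(1-G(\partial p,\partial p)\bigr)\,dx|_p.\tag{2}$$
Here $G(\partial p,\partial p)$ is the effective resistance in $\Gamma_v$ between the ends of $p$. Define
$$\varphi_v=-\frac{\delta_v}4+\frac14\int\gamma\,\bigl((10g+2)\,d\mu-\delta_K\bigr).$$
By (1), $\mathcal E(\gamma)=(2g-2)\int\gamma\,d\mu-\gamma(K)$. Hence
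$$\varphi_v=-\frac{\delta_v}4+\frac14\mathcal E(\gamma)+(2g+1)\int\gamma\,d\mu.\tag{3}$$

**Infinite places.** Choose a basis of holomorphic forms with $i\int\eta_m\wedge\bar\eta_n=\delta_{mn}$, and put $\mu=\frac ig\sum\eta_m\wedge\bar\eta_m$. Let $\phi_\nu$ be orthonormal real eigenfunctions spanning the complement of the constants, with $\frac{\partial\bar\partial}{\pi i}\phi_\nu=\lambda_\nu\phi_\nu\mu$. Define
$$\varphi_v=\sum_{\nu,m,n}\frac2{\lambda_\nu}\Bigl|\int\phi_\nu\,\eta_m\wedge\bar\eta_n\Bigr|^2 .$$
This is the normalisation of [Z2, Proposition 2.5.3]. The introduction of that paper normalises the forms with $i/2$, in which case the integrand needs a factor $i/2$ as well.

Arakelov's Green function has the $L^2$-expansion $G(x,y)=\sum\phi_\nu(x)\phi_\nu(y)/\lambda_\nu$. The metric $-\log\|1\|=G$ on $\mathcal O(\Delta)$ has curvature $\mu(x)+\mu(y)+\kappa$, where [A]
$$\kappa=-i\sum_m\bigl(\eta_m(x)\wedge\bar\eta_m(y)+\eta_m(y)\wedge\bar\eta_m(x)\bigr).\tag{4}$$
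By restriction it induces the Arakelov metrics on $\omega$ and on the closure of $e$ in $\mathcal X$. We denote the resulting classes by $\hat\omega$ and $\hat e$.

**The admissible pairing** [Z1]. Extend Arakelov's pairing of classes $M$ on $\mathcal X$ to functions on the graphs by
$$M\cdot h=\sum_A\deg(M|_A)\,h(A)\log N(v),\qquad h_1\cdot h_2=-\mathcal E(h_1,h_2)\log N(v).$$
Different places are orthogonal. A vertical divisor $\sum h(A)A$ is identified with the edgewise linear function $h$. Put
$$\omega_a=\hat\omega-\sum_{v\nmid\infty}\gamma_v,\qquad e_a=\hat e+\sum_{v\nmid\infty}G_v(e,\cdot).$$
By the Faltings–Hriljac Hodge index theorem (see [Z1, §5]), the Néron–Tate height of $x_e=e-K_X/(2g-2)$ is
$$\langle x_e,x_e\rangle=-\Bigl(e_a-\frac{\omega_a}{2g-2}\Bigr)^2.\tag{5}$$

> **Theorem** (Zhang [Z2, Theorem 1.3.1]).
> $$\langle\Delta_e,\Delta_e\rangle=\frac{2g+1}{2g-2}\,\omega_a^2+6(g-1)\langle x_e,x_e\rangle-\sum_v\varphi_v\log N(v).$$

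## 2. Previous work and what is new

Zhang first identifies the height with the cube of an adelic line bundle on $X^2$. This uses canonical metrics from the Jacobian, Deligne pairings, and limits of arithmetic correspondences on $X^3\times X^3$. He then builds an intersection theory on $\Gamma_v\times\Gamma_v$ as a limit over ramified base changes, with a separate analysis of singularities on the diagonal.

Kolb [K] and Amini [Am] extended this local theory to higher products. De Jong [dJ] related the formula for complex families to normal functions. Wilms [W] and Yuan [Y] developed the adelic calculations further, taking, as I recall, Zhang's local computation as input. The simplest complete proof I know is therefore still Zhang's, with these refinements. This account is from memory, as I could not search the literature.

The present proof replaces both of his main steps.

1. **An exact extension on one model.** The cancellation (8) below shows that an explicit class, built from ordinary arithmetic divisors, is fibrewise trivial. No adelic metric on a product, composition of arithmetic correspondences, or limit of models is needed.
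2. **A finite local computation.** At a bad place we need only the square of a divisor on a blown-up product of two curves, and a summation by parts. No intersection theory on $\Gamma_v\times\Gamma_v$ is needed.

Several ideas are borrowed. From Zhang I take the projector $\Delta-X\times e$, the aim of writing the height as a cube, the use of the theorem of the cube on vertical cycles, and the archimedean calculation. The resolutions in §3 are of the type introduced by Gross and Schoen.

No result of [Z2] is used. Beyond the background in §1, we use basic arithmetic intersection theory [GiS] and the theorem of the cube. The latter says that, over an algebraically closed field, a divisor class on a product of three smooth projective connected curves is a sum of pull-backs from the double products.

## 3. The model

### Pairing the nodes

Every term of the theorem is multiplied by the degree under a finite extension of $k$. So we may assume that $e=\sum n_PP$ with $P\in X(k)$, and that all components, nodes and branches in the bad fibres are rational.

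Now make one more quadratic extension, ramified at every bad place. For example, adjoin a root of $t^2+at+a$, where $a$ is a uniformiser at all these places. In the new regular model, still denoted $\mathcal X$, each former node is replaced by a projective line. Call these lines *new* and all other components *old*. All components are now smooth, and

> every node joins an old component to a new one, and every new component contains exactly two nodes.

Orient each edge $p$ towards its new end $p^+$. On $\Gamma_v$ put
$$j(x,y)=G(x-e,\,y-e),\qquad \tau_{pq}=\delta_{pq}-j(\partial p,\partial q).$$
Both are symmetric, and $j(x,e)=0$. Let $h$ be any function on the vertices. Applying (1) to its edgewise linear extension gives
$$\sum_q j(A,\partial q)\,h(\partial q)=h(A)-h(e).\tag{6}$$
These equations and $j(A,e)=0$ determine the numbers $j(A,B)$, which are therefore rational. Subtracting (6) at the two ends of $p$ gives
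$$\sum_q\tau_{pq}\,h(\partial q)=0.\tag{7}$$

Take for $h$ the indicator function of a new component, with nodes $s$ and $s'$. Then (7) says that $\tau_{ps'}=-\tau_{ps}$ for every $p$. The pairs $\{s,s'\}$ partition the nodes, so
$$\boxed{\ \sum_s\tau_{sp}\tau_{sq}\tau_{sr}=0\quad\text{for all }p,q,r.\ }\tag{8}$$

### Products

Let $u$ be a local equation on $\mathcal X$ for the sum of the new components, and let $u_i$ be its pull-backs to the fibre power $\mathcal X^n$ over $S$. Let $\mathcal X_n$ be the blow-up of $\mathcal X^n$ along the ideal $\prod_{i<l}(u_i,u_l)$. Permutations of the factors act on it.

**Lemma 1.**

(a) *$\mathcal X_n$ is regular, and is isomorphic to $\mathcal X^n$ where at most one coordinate is a node. Its closed fibres are reduced. Their components are smooth, and are the strict transforms $[A_1\cdots A_n]$ of the products $A_1\times\dots\times A_n$.*

(b) *Every map $X^m\to X^n$ whose coordinates are projections or rational points extends to $\mathcal X_m\to\mathcal X_n$. Forgetting one coordinate is flat, with reduced curves as geometric fibres.*

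(c) *The fibre $E_{p_1\dots p_n}$ over a tuple of nodes is irreducible of dimension $n-1$. We have $E_{pq}\cong\mathbb P^1$, and $E_{spqr}\to E_{sp}\times E_{sq}\times E_{sr}$ is birational.*

(d) *If one of $A,B$ is old and the other new, then $[AB]=A\times B$. Otherwise $[AB]$ is the blow-up of $A\times B$ at all pairs of nodes, with exceptional curves $E_{pq}$. The curve $E_{pq}$ has intersection number $+1$ with $[p^+q^-]$ and $[p^-q^+]$, $-1$ with $[p^+q^+]$ and $[p^-q^-]$, and $\delta_{pq}$ with the closure of the diagonal.*

*Proof.* Let $\varpi$ be a uniformiser. At a node, $\mathcal X$ is étale locally $uw=\varpi$. At a smooth point, $u$ is $1$ or $\varpi$ up to a unit. So only the nodal coordinates are affected by the blow-up, and the others contribute a smooth factor.

If there are $m$ nodal coordinates, there is one chart for each ordering of their $u_i$ by divisibility. The chart $u_1\mid\dots\mid u_m$ is
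$$z_0z_1\cdots z_m=\varpi,\qquad u_i=z_0\cdots z_{i-1},\qquad w_i=z_i\cdots z_m .$$
This gives (a).

The maps in (b) extend because the ideals $(u_i,u_l)$ pull back to invertible ideals. Forgetting a smooth coordinate is a smooth map. Forgetting a nodal coordinate multiplies two adjacent $z$'s, so it is a base change of $(z,z')\mapsto zz'$. This proves (b).

The fibre in (c) is $z_0=z_n=0$ in each chart. These affine spaces share the dense torus with coordinates $u_2/u_1,\dots,u_n/u_1$, which proves (c).

For (d), take $n=2$. On the component $z_1=0$, the map to $A\times B$ is $(u_1,w_2)=(z_0,z_2)$. On $z_0=0$ it is the blow-up chart $(w_1,w_2)=(z_1z_2,z_2)$, and similarly on $z_2=0$. The curve $E_{pq}$ has coordinate $z_1$. It meets the two mixed components transversally at $z_1=0,\infty$. If $p=q$, it meets the diagonal $z_1=1$ transversally. The two values $-1$ follow because $\mathrm{pr}_1^*(p^\pm)$ has degree zero on $E_{pq}$. ∎

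## 4. The divisor $T$

Let $D$ be the closure of the diagonal in $\mathcal X_2$, with Arakelov's metric. Put $\hat e_i=\mathrm{pr}_i^*\hat e$. Let $c=\sum n_PP^*\hat e$, a class on $S$ of degree $\hat e^2$; we use the same letter for its pull-backs. Define the symmetric class
$$T=D-\hat e_1-\hat e_2+c+\sum_{v\nmid\infty} J_v,\qquad J_v=\sum_{A,B}j(A,B)\,[AB].$$
Its curvature is $\kappa$.

Let $d,\iota_P:\mathcal X\to\mathcal X_2$ extend $x\mapsto(x,x)$ and $x\mapsto(x,P)$. Since $j(A,e)=0$,
$$\sum_Pn_P\,\iota_P^*T=\hat e-\hat e-c+c=0.\tag{9}$$
Moreover,
$$L:=d^*T=-\hat\omega-2\hat e+c+\sum_{v\nmid\infty}\sum_Aj(A,A)A.\tag{10}$$
Indeed, away from the nodes this is adjunction, and the nodes have codimension two in the regular scheme $\mathcal X$.

Degrees on vertical cycles will be geometric degrees, without the factor $\log N(v)$.

**Lemma 2.**

(a) *$T\cdot E_{pq}=\tau_{pq}$, and $T$ has degree zero on every other component of a geometric fibre of $\mathrm{pr}_1$ or $\mathrm{pr}_2$.*

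(b) $\displaystyle T^2\cdot[AB]=-2g_A\delta_{AB}-\sum_{E_{pq}\subset[AB]}\tau_{pq}^2.$

(c) $T^2\cdot\hat e_1=T^2\cdot\hat e_2=L\cdot\hat e$.

*Proof.* (a) The first claim follows from Lemma 1(d). On the generic fibre of $\mathrm{pr}_1$ the degree is $1-\deg e=0$. If $x\in A$ is not a node and $h$ is the indicator function of $B$, then (6) gives
$$T\cdot(x\times B)=h(A)-h(e)-\sum_qj(A,\partial q)\,h(\partial q)=0.$$
If $x$ is a node, choose $A\ni x$ of the type opposite to $B$. Then $[AB]=A\times B$, so the strict transform of $x\times B$ moves to a curve of the kind just treated. The claim for $\mathrm{pr}_2$ follows by symmetry.

(b) The whole fibre over $v$ restricts trivially to $[AB]$, so $[AB]$ restricts as minus the sum of the other components. Hence $T|_{[AB]}$ is numerically $\delta_{AB}$ times the diagonal, plus a combination of fibres of the two projections and exceptional curves. Part (a) determines the coefficients:
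$$T|_{[AB]}\equiv\delta_{AB}\,\rho^*(\Delta_A-\mathrm{pt}\times A-A\times\mathrm{pt})-\sum_{E_{pq}\subset[AB]}\tau_{pq}E_{pq},$$
where $\rho:[AB]\to A\times B$ is the blow-down. The class in parentheses has square $-2g_A$, and (b) follows.

(c) The class $T\hat e_1$ has curvature $\kappa\wedge\mu(x)=0$. By (a), it has degree zero on each $[AB]$. Its product with $\hat e_1-c$ vanishes by the projection formula for $\mathrm{pr}_1$. Therefore
$$T\hat e_1\cdot T=T\hat e_1\cdot(D-\hat e_2)=d^*T\cdot\hat e-\sum_P n_P\,\iota_P^*T\cdot\hat e=L\cdot\hat e$$
by (9). Symmetry gives the other equality. ∎

## 5. The height is $T^3$

Number the coordinates of $\mathcal X_4$ as $x_0,\dots,x_3$, and let $\pi:\mathcal X_4\to\mathcal X_3$ forget $x_0$. Put
$$U=T+\hat e_1,\qquad U_i=\mathrm{pr}_{0i}^*U,\qquad Z=\pi_*(U_1U_2U_3).$$
The generic fibre of $U$ is $\Delta-X\times e$. Expanding the product shows that $Z$ extends $\Delta_e$. On curves in fibres of $\mathrm{pr}_1$, the classes $U$ and $T$ have the same degree.

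**Proposition 3.** *$Z$ is fibrewise trivial, and $\langle\Delta_e,\Delta_e\rangle=T^3$.*

*Proof.* The curvature of $U_i$ is $\kappa(x_0,x_i)+\mu(x_0)$. Each of its terms has positive degree in $dx_0,d\bar x_0$. So $U_1U_2U_3$, and hence $Z$, has zero curvature.

Let $F$ be an irreducible surface in a geometric closed fibre of $\mathcal X_3$. We must show that
$$Z\cdot F=U_1U_2U_3\cdot\pi^*F$$
vanishes. The surface $F$ is a divisor on some $[ABC]$. By the theorem of the cube, it is linearly equivalent to a combination of

- strict transforms of divisors pulled back from $A\times B$, $A\times C$ or $B\times C$, and
- exceptional divisors, on each of which two coordinates are fixed nodes.

Each of these has image of dimension at most one under some projection $\mathcal X_3\to\mathcal X_2$. By symmetry we may therefore assume that $\dim\mathrm{pr}_{12}(F)\le1$.

Let $N$ be a component of $\pi^{-1}F$ with $U_1U_2U_3\cdot N\neq0$. It is a threefold dominating $F$. Its image $N'=\mathrm{pr}_{012}(N)$ lies over $\mathrm{pr}_{12}(F)$, so Lemma 1(b) shows that $N'$ is a surface. If $R$ is a general fibre of $N\to N'$, then
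$$U_1U_2U_3\cdot N=(U_3\cdot R)\,(U_1U_2\cdot N').$$
The coordinate $x_0$ is constant on $R$, and $U_3\cdot R\ne0$. By Lemma 2(a), this constant is a node. Since $R$ is general, $x_0$ is a fixed node $s$ on all of $N$.

Each $\mathrm{pr}_{0i}(N)$ now lies in a component $C_i$ of the fibre of $\mathcal X_2$ over $s$. Thus
$$U_1U_2U_3\cdot N=\deg(N\to C_1\times C_2\times C_3)\prod_{i=1}^3(U\cdot C_i).$$
By Lemma 2(a) again, the $C_i$ must be exceptional curves $E_{sp},E_{sq},E_{sr}$. Hence $N=E_{spqr}$ and $F=E_{pqr}$.

So only the surfaces $F=E_{pqr}$ remain. By Lemma 1(b), each $E_{spqr}$ occurs in $\pi^*E_{pqr}$ with multiplicity one. Lemma 1(c) and (8) give
$$Z\cdot E_{pqr}=\sum_s\tau_{sp}\tau_{sq}\tau_{sr}=0 .$$
Thus $Z$ is fibrewise trivial.

To compute the height, let $Z'$ be the closure of $\Delta_e$ with any Green current. Then
$$\langle\Delta_e,\Delta_e\rangle=U_1U_2U_3\cdot\pi^*Z'.$$
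The current contributes nothing, because $U_1U_2U_3$ has zero curvature. Since $\pi$ is flat, the cycle underlying $\pi^*Z'$ is the closure of $X\times\Delta_e$.

The closure of $X\times\Delta_I$ is the sum, with weights $\prod_{i\notin I}n_{P_i}$, of the images of the maps $\mathcal X_2\to\mathcal X_4$ given by
$$x_0=x,\qquad x_i=y\ \ (i\in I),\qquad x_i=P_i\ \ (i\notin I).$$
Under such a map, $U_i$ pulls back to $U$ if $i\in I$, and to $\mathrm{pr}_1^*\iota_{P_i}^*U$ otherwise. By (9), $\sum n_P\iota_P^*U=\hat e$. Therefore
$$\langle\Delta_e,\Delta_e\rangle=U^3-3U^2\hat e_1+3U\hat e_1^2=(U-\hat e_1)^3=T^3,$$
where $\hat e_1^3=0$ because $\mathcal X$ has dimension two. ∎

Now expand one factor of $T^3$ using the definition of $T$. The generic self-intersection of $T$ is $-2g$, so $T^2c=-2g\,\hat e^2$. With Lemma 2(c), we obtain
$$T^3=L^2-2L\cdot\hat e-2g\,\hat e^2+\sum_{v\mid\infty}\log N(v)\int G\,\kappa^2+\sum_{v\nmid\infty}(T^2\cdot J_v)\log N(v).\tag{11}$$

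## 6. The local terms

At an infinite place, (4) gives
$$\kappa^2=-2\sum_{m,n}(\eta_m\wedge\bar\eta_n)(x)\wedge\overline{(\eta_m\wedge\bar\eta_n)(y)}.$$
Inserting the expansion of $G$ yields
$$\int G\,\kappa^2=-\varphi_v.\tag{12}$$

At a finite place, put
$$f(x)=j(x,x)=\gamma(x)-2G(e,x)+G(e,e).$$
Let $b=b_v$ be $f$ minus the edgewise linear function with the same values at the vertices.

**Lemma 4.** $\ -T^2\cdot J_v=\varphi_v+2g\,G(e,e)+\mathcal E(b)$.

*Proof.* Write $\tau_p=\tau_{pp}$. The curve $E_{pq}$ lies on exactly the two components $[p^+q^+]$ and $[p^-q^-]$, and
$$j(p^+,q^+)+j(p^-,q^-)=2j(\bar p,\bar q)+\tfrac12(\delta_{pq}-\tau_{pq}).$$
By (8), $\sum_q\tau_{pq}^3=0$. So Lemma 2(b) gives
$$-T^2\cdot J_v=2\sum_Ag_Af(A)+\sum_p\bigl(2\sigma_p+\tfrac12\tau_p^2\bigr),\qquad \sigma_p=\sum_q\tau_{pq}^2\,j(\bar p,\bar q).\tag{13}$$

*Summation by parts.* Fix $p$, and consider the functions $\alpha=j(\bar p,\cdot)$ and $\beta=j(\partial p,\cdot)$ on the vertices. Then $\tau_{pq}=\delta_{pq}-\beta(\partial q)$. We use the product rule
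$$(h_1h_2)(\partial q)=h_1(\bar q)\,h_2(\partial q)+h_2(\bar q)\,h_1(\partial q).$$
Applying first (7) with $h=\alpha\beta$, and then (6) with $h=\beta^2$, we get
$$\begin{aligned}
\sigma_p&=\tau_p\alpha(\bar p)-\sum_q\tau_{pq}\,\alpha(\bar q)\beta(\partial q)\\
&=\tau_p\alpha(\bar p)+\sum_q\tau_{pq}\,\beta(\bar q)\alpha(\partial q)\\
&=\tau_p\alpha(\bar p)+\beta(\bar p)\alpha(\partial p)-\tfrac12\sum_q(\beta^2)(\partial q)\,\alpha(\partial q)\\
&=\tau_p\alpha(\bar p)+\beta(\bar p)\alpha(\partial p)-\tfrac12(\beta^2)(\bar p)+\tfrac12(\beta^2)(e).
\end{aligned}$$
Directly from the definitions,
$$\alpha(\bar p)=f(\bar p)-\tfrac14(1-\tau_p),\qquad \beta(\bar p)=\alpha(\partial p)=\tfrac12f(\partial p),$$
$$(\beta^2)(\bar p)=\tfrac14f(\partial p)^2+\tfrac14(1-\tau_p)^2.$$
Hence
$$\sigma_p=\tau_pf(\bar p)+\tfrac18f(\partial p)^2-\tfrac18(1-\tau_p^2)+\tfrac12(\beta^2)(e).$$
By (6), $\sum_pj(A,\partial p)^2=f(A)$. So the terms $(\beta^2)(e)$ sum over $p$ to $f(e)$, and (13) becomes
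$$-T^2\cdot J_v=f(e)-\frac{\delta_v}4+2\sum_Ag_Af(A)+\sum_p\Bigl(2\tau_pf(\bar p)+\tfrac14f(\partial p)^2+\tfrac34\tau_p^2\Bigr).\tag{14}$$

*Rewriting the sums as integrals.* By (2), $g\mu=\sum g_A\delta_A+\sum\tau_p\,dx|_p$. By (1), $f$ differs by a constant from $-G(K+2e,\cdot)$, and $K+2e$ has degree $2g$. Thus $f''=-2\tau_p$ on the edge $p\cong[0,1]$, that is, $b=\tau_p\,x(1-x)$ there. It follows that
$$\int_pf\,dx=f(\bar p)+\frac{\tau_p}6,\qquad \int_pf'^2dx=f(\partial p)^2+\frac{\tau_p^2}3,\qquad\int_pb'^2dx=\frac{\tau_p^2}3 .$$
Since $\frac34=\frac13+\frac1{12}+\frac13$, equation (14) reads
$$-T^2\cdot J_v=f(e)-\frac{\delta_v}4+2g\int f\,d\mu+\frac14\mathcal E(f)+\mathcal E(b).$$
Finally, (1) gives
$$f(e)=\gamma(e)-G(e,e),\qquad \int f\,d\mu=\int\gamma\,d\mu+G(e,e),$$
$$\tfrac14\mathcal E(f)=\tfrac14\mathcal E(\gamma)-\gamma(e)+\int\gamma\,d\mu+G(e,e).$$
Substituting these and comparing with (3) proves the lemma. ∎

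## 7. Proof of the theorem

In this paragraph sums run over the finite places. Put $L_a=L+\sum b_v$. By (10),
$$L_a=-\omega_a-2e_a+c_a,$$
where $c_a$ is a class from the base, of degree
$$\hat e^2+\sum G_v(e,e)\log N(v)=e_a^2 .$$
Each $b_v$ vanishes at the vertices, and (1) gives $L_a\cdot G_v(e,\cdot)=-2g\log N(v)\int G_v(e,\cdot)\,d\mu=0$. Therefore
$$L_a^2=L^2-\sum\mathcal E(b_v)\log N(v),\qquad L_a\cdot e_a=L\cdot\hat e .$$

Combine these identities with Proposition 3, (11), (12) and Lemma 4. Summing now over all places, we find
$$\begin{aligned}
\langle\Delta_e,\Delta_e\rangle+\sum_v\varphi_v\log N(v)
&=L_a^2-2L_a\cdot e_a-2g\,e_a^2\\
&=\omega_a^2+6\,\omega_a\cdot e_a-6(g-1)\,e_a^2\\
&=\frac{2g+1}{2g-2}\,\omega_a^2-6(g-1)\Bigl(e_a-\frac{\omega_a}{2g-2}\Bigr)^2 .
\end{aligned}$$
By (5), this is the theorem. ∎
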